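\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A separator approach to the enumeration of plane meanders in sublinear memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed plane meander of order $n$ is a simple closed curve that crosses a
fixed line $2n$ times, counted up to deformation. The transfer matrix method
counts these curves using time and memory that both grow roughly like $2.5^n$,
and it is the memory that limits it. We give a deterministic algorithm that
computes their exact number with $O(\sqrt n)$ bits of working memory, and hence
in time $2^{O(\sqrt n)}$. Asymptotically this is less memory than is needed to
hold a single meander. The same bounds hold for open meanders, semi-meanders,
multi-component systems, and every family of planar triangulations defined by
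local labelling rules. The recursion also gives exactly uniform sampling in
subexponential time and polynomial memory.
\end{abstract}

\section{Introduction}

A meander is a self-avoiding curve crossing a line a given number of times,
two curves being identified if one can be deformed into the other \cite{LZ}.
The problem of counting them arises in the folding of stamps and maps
\cite{Koehler,Lunnon} and in the compact folding of polymers \cite{FGG}. No
formula is known, and predictions for the critical exponents are tested against
exact series \cite{FGJ,JG}.

The first series were obtained by generating meanders one at a time. This needs
little memory, but even generation in constant amortised time \cite{SL} takes
as many steps as there are meanders, about $12.26^n$ in the closed case.
Jensen's transfer matrix algorithm \cite{Jensen} lowered the observed growth
rate to about $2.5$ and reached $n=24$. Di Francesco, Guitter and Jacobsen
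\cite{FGJ} estimated the rate as $2.58$. The memory grows at the same rate, and
Jensen identified this as the main limitation of the method. The tables have
since been extended, to 55 crossings for open meanders by Howroyd (see
\cite{BG}) and to order 38 for closed meanders (see \cite{Argunov}). We are not
aware of a published subexponential bound for the problem.

Such bounds are known for some related counts. Marx and Miltzow \cite{MM} used
canonical separators to count the triangulations of a set of $n$ points in time
$n^{O(\sqrt n)}$. Zbarsky \cite{Zbarsky} counts self-avoiding polygons in time
$\exp(O(\sqrt{n\log n}))$ by moving the transfer matrix boundary between thin
columns. Both algorithms keep a table indexed by the states of a separator, so
their memory is also far from polynomial.

In this paper we remove the table altogether. We prove the following result,
whose notation is recalled in section~\ref{sec:def}.

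\begin{theorem}\label{thm:main}
Each of the numbers $M_n$, $M_n^{(k)}$, $m_n$, $\overline M_n$,
$\overline M_n(w)$ and $\overline M_n^{(k)}(w)$ can be computed exactly by a
deterministic algorithm that uses $O(\sqrt n)$ bits of working memory and runs
in time $2^{O(\sqrt n)}$.
\end{theorem}

Working memory is measured on a Turing machine whose output tape is write-only.
The memory bound is the stronger of the two statements, since a halting machine
with $S\ge\log n$ bits of memory takes only $2^{O(S)}$ steps.

The algorithm cuts a meander along a short cycle and recurses on the two
pieces. The shape of the cycle is taken from Har-Peled and Nayyeri \cite{HN},
following \cite{LT,Miller,KMS}. Certifying distances and trees by labels is
familiar from proof labelling schemes \cite{KKP}, and saving memory by
recomputation goes back to Savitch \cite{Savitch}. Two further ingredients are
needed, because the graph to be cut is itself being summed over. The first is a
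choice of cycle that has exactly one certificate, so that nothing is counted
twice. The second is a class of counting problems that reproduces itself under
cutting. It lets us choose a fresh and shorter cycle in every piece, so that the
memory is a convergent series rather than $\log n$ terms of size $\sqrt n$.

Section~\ref{sec:def} defines the meandric numbers. Section~\ref{sec:enum}
describes the algorithm for closed meanders, extends it to the other problems
and proves the bounds. Section~\ref{sec:conc} contains our conclusions.

\section{Definitions of meanders\label{sec:def}}

We call the fixed line the \emph{river} and direct it from west to east. A
\emph{system of closed meanders} of order $n$ is a set of disjoint simple closed
curves, the \emph{roads}, each meeting the river, with $2n$ transversal
crossings in all. Systems are counted up to deformation. The river cuts the
roads into \emph{arcs}, which we draw as semicircles. The number of systems with
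$k$ roads is $M_n^{(k)}$, and $M_n=M_n^{(1)}$ is the number of \emph{closed
meanders}. Thus $M_1=1$, $M_2=2$ and $M_3=8$.

An \emph{open meander} of order $n$ is a simple curve running from west to east
and crossing the river $n$ times. Its western end is taken to lie above the
river. The number of open meanders is $m_n$, and $m_{2n-1}=M_n$ \cite{LZ}.

A \emph{semi-meander} of order $n$ is a simple closed curve crossing a half-line
$n$ times. There are $\overline M_n$ of them. Its \emph{winding} is the number
of arcs that pass around the end of the half-line. We write $\overline M_n(w)$
for the number with winding $w$, and $\overline M_n^{(k)}(w)$ for the number of
systems with $k$ roads and winding $w$. Semi-meanders are equivalent to foldings
of a strip of stamps \cite{FGG}.

\section{Enumeration of meanders\label{sec:enum}}

As in the transfer matrix method, the information passing across a boundary is
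collected in a signature. Here the boundary is a cycle that divides the whole
object into two comparable parts. It is convenient to set this up for labelled
triangulations in general.

A \emph{triangulation} is a connected map on the oriented sphere whose faces are
all triangles. Multiple edges are allowed and loops are not. If there are $a$
triangles, then $a$ is even and there are $a/2+2$ vertices. A \emph{side} is a
directed edge, and it belongs to the triangle on its left.

Labels are placed on vertices and sides. A label for an edge or a triangle is
written on each of its sides. The \emph{view} from a side lists, anticlockwise
from that side, the labels of the three vertices and three sides of its
triangle, and of the three opposite sides. A \emph{test} is a Boolean function
of the view. A \emph{problem} $P$ consists of finite label sets and conditions
of three kinds.
\begin{itemize}
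\item[(L)] \emph{Local.} Every side passes a given test.
\item[(V)] \emph{Vertex.} Among the sides starting at a vertex $v$, exactly
$\beta(v)$ pass a given test, where $\beta(v)\in\{0,1\}$ is a given function of
the label of $v$.
\item[(C)] \emph{Counting.} The number of sides passing a given test, or of
vertices whose label has a given property, equals a prescribed \emph{target}.
\end{itemize}
The counting conditions always fix the number of triangles, called the
\emph{size} of $P$. They also require exactly one side to carry a \emph{root}
bit. A \emph{solution} is a labelled triangulation satisfying all the
conditions, taken up to isomorphism, and $N(P)$ is the number of solutions.
Because it is rooted, a solution has no non-trivial automorphism.

\begin{theorem}\label{thm:general}
Fix the label sets and the conditions of a problem $P$, except for the targets,
which are the input. If $P$ has size $\nu$, then $N(P)$ can be computed with
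$O(\sqrt\nu)$ bits of working memory and in time $2^{O(\sqrt\nu)}$.
\end{theorem}

We first express $M_n$ in this form and describe the algorithm. The bounds are
proved in sections~\ref{sec:complex} and \ref{sec:further}.

\subsection{Enumeration of closed connected meanders}

\subsubsection{Meanders as labelled triangulations}

Close the river through the point at infinity. A system of order $n$ becomes a
four-valent map on the sphere. Take its crossings and its faces as vertices.
Join each crossing to the four faces around it, and join two faces across every
arc and every river segment. The result is a triangulation with $8n$ triangles.
Each triangle contains one of the four half-edges at a crossing, and so has a
type E, N, W or S. We root the triangulation in the W triangle of the
westernmost crossing. The following conditions hold.

\begin{itemize}
\item[(M1)] There are $8n$ triangles. Each vertex is labelled as a crossing or a
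face, and each triangle has exactly one crossing. The types follow the order E,
N, W, S anticlockwise around a crossing, and E occurs there exactly once. Across
an edge joining two faces, E lies opposite W, N opposite N, and S opposite S.
The root is a side of a W triangle and joins two faces.
\end{itemize}

Conversely, every solution of (M1) comes from a connected four-valent map made
of disjoint simple closed rivers (the E--W curves) and disjoint simple closed
roads (the N--S curves). To force a single river we orient a spanning forest, in
the spirit of Temperley's bijection \cite{KPW}.

\begin{itemize}
\item[(M2)] Each edge that crosses a road arc carries an arrow. The two ends of
the root edge are tails of no arrow, and every other face is the tail of exactly
one.
\end{itemize}

This is a vertex condition. The two exceptional faces are marked by a bit, which
is forced locally at the root and is required to occur exactly twice. We use the
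same device whenever particular vertices have to be named.

\begin{lemma}\label{lem:river}
A solution of {\rm (M1)} admits arrows satisfying {\rm (M2)} if and only if it
has exactly one river. The arrows are then unique, and each points from the
inside of its arc to the outside.
\end{lemma}

\begin{proof}
The rivers divide the sphere into regions. In each region the faces, joined
across the arcs, form a connected graph. The two exceptional faces lie on
opposite sides of one river, so they lie in different regions. Under (M2) the
graph of each of these two regions has one edge fewer than it has vertices, and
so is a tree. Each of the two regions is therefore a disc bounded by that river
alone, and there is no other river.

Conversely, with one river both graphs are trees. The only way to give every
non-exceptional vertex one outgoing arrow is to direct each tree towards its
unbounded face.
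\end{proof}

With one river, the root fixes the point at infinity and the direction of flow,
and hence all the types. So the solutions of (M1) and (M2) correspond one to one
with the systems of order $n$. We obtain a single road in the same way.

\begin{itemize}
\item[(M3)] Each edge that crosses a river segment carries an arrow of a second
kind. The two faces of the N triangle at the root crossing are tails of no such
arrow, and every other face is the tail of exactly one.
\end{itemize}

The proof of lemma~\ref{lem:river} applies with rivers and roads exchanged.
Hence $M_n=N(P)$ for the problem $P$ of size $\nu=8n$ given by (M1)--(M3).

\subsubsection{The boundary cycle\label{sec:cycle}}

Put $a_0=40000$, and let $T$ be a rooted triangulation with $a>a_0$ triangles.
We construct a set $X(T)$ of triangles, making every choice by a definite rule.
Let $r$ be the initial vertex of the root side and $\rho$ the triangle that
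contains it. The \emph{level} $d(v)$ of a vertex is its distance from $r$.

\paragraph{The spanning tree.}
Choosing, for each $v\ne r$, an edge from $v$ down to level $d(v)-1$ gives a
spanning tree $S$. The duals of the remaining edges form a spanning tree $S^*$
on the triangles, which we direct towards $\rho$. Each triangle other than
$\rho$ then has one \emph{exit} side, leading to its parent. We require that
\begin{equation}\label{eq:leftmost}
\mbox{\parbox{0.8\textwidth}{on every edge outside $S$ that joins consecutive
levels, the exit is the side directed downwards.}}
\end{equation}

Exactly one tree $S$ satisfies this. Suppose that $S$ has been determined up to
level $i-1$. Walk anticlockwise around this partial tree, starting in the corner
of $\rho$ at $r$. The walk puts the edges going up to level $i$ in a linear
order. Let $e\in S$ and $e'\notin S$ be two such edges with the same upper end.
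Together with a path in the partial tree they form the fundamental cycle of
$e'$. This cycle meets the walk in two points. The part of the walk from $e'$
round to $e$ lies to the left of $e'$, when $e'$ is directed upwards. So $\rho$
lies on that side exactly when $e$ precedes $e'$, and this is what
(\ref{eq:leftmost}) asks of $e'$. Thus (\ref{eq:leftmost}) holds precisely when
every vertex chooses its first edge.

\paragraph{A balanced cycle.}
The triangles whose subtree in $S^*$ has more than $a/2$ members form a path
starting at $\rho$. Let $f$ be the last of them. Number the sides of $f$
anticlockwise from its exit, or from the root side if $f=\rho$. Let $A$ be the
largest subtree hanging from a side of $f$, taking the first in case of a tie.
If $f\neq\rho$ there are at most two such subtrees, with at least $a/2$
triangles between them. If $f=\rho$ there are at most three, with $a-1$
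triangles between them. In both cases
\begin{equation}\label{eq:A}
a/4\le |A|\le a/2 .
\end{equation}

The boundary $C$ of $A$ is the fundamental cycle of the edge $e$ between $f$ and
$A$. Let $b<t$ be the lowest and highest levels on $C$. The cycle has one vertex
at level $b$ and two at each level strictly between $b$ and $t$. An end $z$ of
$e$ lies at level $t$. Since $C$ may be long, we shorten it by means of level
cycles.

\paragraph{Level cycles.}
\begin{lemma}\label{lem:level}
Let $i\ge1$, and let $U$ be a connected component of the subgraph induced by the
vertices above level $i$. The triangles meeting $U$ form a closed disc $K$,
bounded by a simple cycle at level $i$. The interior of $K$ consists exactly of
the vertices, edges and triangles that meet $U$.
\end{lemma}

\begin{proof}
Every vertex of $K$ is in $U$ or at level $i$. The set $K$ is connected in the
dual graph and contains no triangle at $r$. Let $L$ be the dual component of the
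complement of $K$ that contains the triangles at $r$. Both $L$ and its
complement are connected in the dual graph, so they are separated by a simple
cycle $\gamma$. Each edge of $\gamma$ borders both $K$ and $L$, and therefore
has both ends at level $i$.

Let $H\supseteq K$ be the closed disc bounded by $\gamma$ on the side away from
$L$. The vertices below level $i$ induce a connected subgraph which contains $r$
and avoids $\gamma$, so they lie outside $H$. Every vertex at level $i$ has a
lower neighbour. Hence those that lie in $H$ lie on $\gamma$.

Suppose an interior edge of $H$ belongs to a triangle of $K$ but has no end in
$U$. Then it is a chord of $\gamma$. Each of the two parts into which it cuts
$H$ has an edge of $\gamma$ on its boundary, hence a triangle of $K$, hence a
vertex of $U$ in its interior. This is impossible, as $U$ is connected. So
crossing an interior edge of $H$ from a triangle of $K$ always leads to a
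triangle of $K$. This gives $H=K$, and the description of the interior follows.
\end{proof}

For $b<i<t$, let $U_i$ be the component above level $i$ that contains $z$. Let
$K_i$ be its disc and $\gamma_i$ the boundary of that disc. Let $K_b$ be the set
of all triangles and let $K_t$ be empty. The sets $K_i$ decrease with $i$. The
vertices of $C$ above level $i$ lie in $U_i$, and those below level $i$ lie
outside $K_i$. So $C$ crosses $\gamma_i$ exactly at its two vertices of level
$i$.

Let $m\in[b,t-1]$ be the largest index with $|K_m|>a/2$, and let $s$ be the
least power of two with $s\ge\sqrt a$. From an interval of $s$ consecutive
levels we select a \emph{thin level} by repeated halving. At each step we keep
the half containing fewer vertices, or the lower half in case of a tie. The thin
level has at most $(a/2+2)/s$ vertices. Define
\begin{align*}
i_0&=\begin{cases} b & \text{if } m-s<b,\\
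\text{the thin level of } (m-s,m] & \text{otherwise,}\end{cases}\\
i_1&=\begin{cases} t & \text{if } m+s\ge t,\\
\text{the thin level of } (m,m+s] & \text{otherwise.}\end{cases}
\end{align*}
Then $i_0\le m<i_1$ and $i_1-i_0\le 2s$. With $B=K_{i_0}\setminus K_{i_1}$, the
triangles are partitioned into the four sets
\begin{equation}\label{eq:four}
K_b\setminus K_{i_0},\qquad K_{i_1},\qquad B\cap A,\qquad B\setminus A .
\end{equation}
We let $X(T)$ be the largest of them, again taking the first in case of a tie.

\begin{lemma}\label{lem:sep}
We have $a/4\le|X(T)|\le 3a/4$, and $X(T)$ is bounded by a simple cycle of
length at most $10\sqrt a$.
\end{lemma}

\begin{proof}
By the choice of $m$, the first two sets in (\ref{eq:four}) have at most $a/2$
triangles each. By (\ref{eq:A}), the last two have at most $3a/4$. The largest
of the four has at least $a/4$.

The first two sets, when not empty, are bounded by $\gamma_{i_0}$ and
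$\gamma_{i_1}$. The set $B$ is an annulus, a disc or the whole sphere, according
as two, one or none of these cycles are present. Correspondingly, $C$ runs
through $B$ as two disjoint paths across the annulus, as one chord of the disc,
or as the whole of $C$. In each case it cuts $B$ into two discs with simple
boundaries, namely $B\cap A$ and $B\setminus A$.

All four boundaries therefore have length at most
\[
2(a/2+2)/s+2(i_1-i_0)+1\le \sqrt a+4/\sqrt a+8\sqrt a+1\le10\sqrt a .
\qedhere
\]
\end{proof}

\subsubsection{Marking the cycle}

The algorithm never holds a triangulation, so it cannot carry out this
construction. Instead it enlarges the problem, so that each solution displays
the construction in its labels.

\begin{lemma}\label{lem:mark}
Let $P$ be a problem of size $a>a_0$. There are problems $P_\pi$, indexed by
lists $\pi$ of $O(\log a)$ integers in $[0,3a]$, with the following properties.
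\begin{enumerate}
\item $P_\pi$ is obtained from $P$ by adding one integer $d\in[0,a]$ to each
vertex label, $O(1)$ bits to every label, $O(1)$ local and vertex conditions,
and $O(\log a)$ counting conditions.
\item Erasing the new labels is a bijection from the disjoint union of the
solution sets of the $P_\pi$ to the solution set of $P$.
\item In every solution, $d$ is the level and one of the new bits marks $X(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add the labels in stages. At each stage the conditions can be met in exactly
one way, given the earlier stages. All new targets are entries of $\pi$ or are
determined by them. A list $\pi$ is \emph{admissible}, and is used, only if it
satisfies the arithmetic relations stated below.

\emph{Levels.} Require $d$ to change by at most one along every edge, and to
vanish at $r$ and at no other vertex. Add an edge bit for $S$, allowed only
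between consecutive levels. Impose the vertex condition that each vertex with
$d>0$ has exactly one edge of $S$ going down. Following these edges shows that
the distance to $r$ is at most $d$. The bound on the increments shows that it is
at least $d$. So $d$ is the level and $S$ is a spanning tree of the required
form.

\emph{Exits.} Add a side bit for exits. Require one exit in each triangle other
than $\rho$, and none in $\rho$. Require one exit on each edge outside $S$, and
none on the edges of $S$. Since $S^*$ is a tree, this directs it towards $\rho$.
Condition (\ref{eq:leftmost}) is now local, and it determines $S$.

\emph{The set $A$.} Mark exactly one triangle $f$ and number its sides as in
section~\ref{sec:cycle}. Give every triangle a class in $\{0,1,2,3\}$. The class
of $\rho$ is $0$. A child of $f$ takes the number of the side from which it
hangs, and every other triangle takes the class of its parent. Prescribe the
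numbers $n_1,n_2,n_3$ of triangles in the non-zero classes, subject to
\[
\max(n_1,n_2,n_3)\le a/2<1+n_1+n_2+n_3 .
\]
These inequalities characterise $f$. The three numbers tell us which class is
$A$, so the edge $e$ and the edges of $C$ can be recognised locally.

\emph{The levels $b$ and $t$.} These are entries of $\pi$. Require the higher
end of $e$ to have level $t$, and every edge of $C$ to have both ends at levels
at least $b$. Require exactly two sides along $C$ to start at level $b$.

\emph{The discs $K_i$.} For a given $i$ with $b<i<t$, the set $U_i$ is marked by
one vertex bit, as follows. The bit occurs only above level $i$. It is equal at
the two ends of any edge lying above level $i$, and it is set on the ends of $e$
at level $t$. The marked set is then a union of components that includes $U_i$.
Prescribe the numbers of vertices, edges and triangles meeting the marked set,
and require their alternating sum to be $1$. By lemma~\ref{lem:level} each
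component contributes $1$ to this sum. So the marked set is $U_i$, and $|K_i|$
is one of the prescribed numbers. For $i=b$ or $i=t$ no marking is needed.

\emph{The level $m$.} This is an entry of $\pi$ in $[b,t-1]$. Mark $U_m$ and
$U_{m+1}$, and require $|K_m|>a/2\ge|K_{m+1}|$. As $|K_i|$ is non-increasing,
this characterises $m$.

\emph{The thin levels.} For each step of each halving, prescribe the number of
vertices in each of the two halves. These $O(\log a)$ numbers determine the
successive halves, and hence $i_0$ and $i_1$. Mark $U_{i_0}$ and $U_{i_1}$.

\emph{The set $X(T)$.} A triangle can now tell from its view which set of
(\ref{eq:four}) contains it. Prescribe the four sizes, and put the last bit on
the set that they select.
\end{proof}

\subsubsection{Signatures\label{sec:sig}}

Each step of the recursion adds labels, so we keep track of their form. Let
$\nu$ be the size of the original problem. In a problem of \emph{rank} $j$ the
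labels consist of
\begin{itemize}
\item a \emph{colour} of $O(j+1)$ bits on every vertex and side;
\item at most $j$ \emph{heights} in $[0,\nu]$ on every vertex;
\item an \emph{index} in $[0,\nu]$ on every side.
\end{itemize}
In each solution at most $j$ vertices are \emph{centres}, and these are
recognised by their colours. On an edge with no centre as an end, the indices
are zero and every height changes by at most one. We include these last
requirements among the local conditions. There are $O(j+1)$ vertex conditions
and $O((j+1)\log\nu)$ counting conditions.

The original problem has rank $0$. If $P$ has rank $j$, then $Q=P_\pi$ has rank
$j+1$, with $d$ as its new height, and still has at most $j$ centres.

Take a solution $T$ of $Q$. Call $X(T)$ part 1 and its complement part 2. Direct
the boundary cycle so that part 1 is on its left, and choose a starting vertex,
so that the cycle reads $v_0,v_1,\dots,v_{\ell-1}$. The \emph{signature}
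$\sigma$ of this pointed solution records the following.
\begin{enumerate}
\item The length $\ell$, the label of each $v_p$, and the labels of both sides
of each edge $v_pv_{p+1}$, with subscripts taken modulo $\ell$.
\item For each $v_p$ and each vertex condition, the numbers of passing sides at
$v_p$ in part 1 and in part 2.
\item For each counting condition, the contributions of the two parts. Vertices
of the cycle are counted in both.
\end{enumerate}

A list of data of this form is an \emph{admissible signature} if it passes four
checks.
\begin{itemize}
\item We have $2\le\ell\le10\sqrt a$, and each part has between $a/4$ and $3a/4$
triangles.
\item At most $j$ of the $v_p$ are centres, and the heights and indices obey the
rule above.
\item The two numbers in item 2 add up to $\beta(v_p)$.
\item The two numbers in item 3 add up to the target, plus the contribution of
the cycle when vertices are being counted.
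\end{itemize}
By lemma~\ref{lem:sep}, the signature of a pointed solution is admissible.

Signatures are short. At most $2j$ edges of the cycle touch a centre. We write
out the heights in full at $v_0$ and after each of these edges, and elsewhere
record only their increments. Indices are written only on these edges. With this
fixed encoding a signature takes
\begin{equation}\label{eq:siglength}
O\big((j+1)\sqrt a+(j+1)^2\log\nu+(j+1)\log^2\nu\big)
\end{equation}
bits.

We now turn each part into a sphere again. Replace the other part by a
\emph{fan}, consisting of a new centre joined by $\ell$ \emph{spokes} to
$v_0,\dots,v_{\ell-1}$. The labelled triangulations that arise are described by
problems $Q^1_\sigma$ and $Q^2_\sigma$. The problem $Q^i_\sigma$ has four new
colour bits, marking the new centre, the fan triangles, the rim vertices and a
new root. Triangles outside the fan are called \emph{old}. The conditions are as
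follows.

\begin{itemize}
\item[(F1)] There is exactly one new centre. The triangles containing it, and no
others, are fan triangles, and there are $\ell$ of them. The spokes have indices
$0,\dots,\ell-1$ in cyclic order. The order runs with the old triangles on the
left if $i=1$, and on the right if $i=2$. The new root is the side leaving the
centre along spoke $0$. All other label fields of the new centre and the spokes
are zero.
\item[(F2)] A vertex has exactly one edge to the new centre if it has the rim
bit, and none otherwise.
\item[(F3)] In the fan triangle between spokes $p$ and $p+1$, the two rim
vertices and both sides of the rim edge have the $Q$-labels recorded in $\sigma$
for $v_p$, $v_{p+1}$ and $v_pv_{p+1}$.
\item[(F4)] The sides of old triangles satisfy the local conditions of $Q$. The
bit for $X(T)$ is set on them if $i=1$, and is not set if $i=2$.
\item[(F5)] The vertex conditions of $Q$ hold at every vertex other than the new
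centre, with the following tests. Sides of old triangles are tested as in $Q$.
The side from $v_p$ to the new centre passes if and only if $\sigma$ places a
passing side at $v_p$ in the other part. No other side of a fan triangle passes.
\item[(F6)] The counting conditions of $Q$ hold for the sides of old triangles
and for the vertices other than the new centre, with the targets that $\sigma$
assigns to part $i$.
\end{itemize}

These are again conditions of types (L), (V) and (C), and $Q^i_\sigma$ has rank
$j+1$. In particular, (F6) allows at most one centre from each earlier step. The
old root survives as an ordinary label. The size of $Q^i_\sigma$ is at most
\begin{equation}\label{eq:shrink}
3a/4+10\sqrt a\le 4a/5 ,
\end{equation}
because $a>a_0$.

\begin{lemma}\label{lem:glue}
For every admissible $\sigma$, the number of pointed solutions of $Q$ with
signature $\sigma$ is $N(Q^1_\sigma)\,N(Q^2_\sigma)$.
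\end{lemma}

\begin{proof}
Cutting a pointed solution and attaching the two fans gives a solution of each
problem, and (F1)--(F3) force all the new labels.

Conversely, take a solution of each problem. By (F1) and (F2), each fan has
$\ell$ distinct rim vertices. There is at least one old triangle, so even for
$\ell=2$ the rim is a simple cycle. Removing the fans therefore leaves two
closed discs. Glue them by matching rim vertices with equal spoke indices. The
result is a loopless triangulation of the oriented sphere, and by (F3) the
$Q$-labels agree along the seam.

Also by (F3), every side has the same view of the $Q$-labels as it had before
gluing. So (F4) gives the local conditions of $Q$. The vertex conditions hold
away from the seam by (F5). At $v_p$, (F5) says that the number of passing sides
in part $i$ is $\beta(v_p)$ minus the number recorded for the other part. This
is the number recorded for part $i$, and the two add up to $\beta(v_p)$. The
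counting conditions follow from (F6) and admissibility.

We thus have a solution $T$ of $Q$. By (F4) and lemma~\ref{lem:mark}, the first
disc is $X(T)$, so the seam is its boundary cycle. Pointed at the end of spoke
$0$, the solution has signature $\sigma$. The two constructions are inverse to
each other.
\end{proof}

\subsubsection{The recursive algorithm}

A solution whose cycle has length $\ell$ can be pointed in $\ell$ ways. These
are all different, since the solution has no automorphism. Lemmas~\ref{lem:mark}
and \ref{lem:glue} therefore give
\begin{equation}\label{eq:rec}
N(P)=\sum_{\pi}\sum_{\sigma}\frac{1}{\ell(\sigma)}\,
N\big((P_\pi)^1_\sigma\big)\,N\big((P_\pi)^2_\sigma\big),
\end{equation}
where both sums run over admissible values. We evaluate $N(P)$ modulo a prime
between $\nu$ and a constant multiple of $\nu$, so that every $\ell(\sigma)$ is
invertible. The algorithm is:

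\begin{enumerate}
\item If $P$ has size at most $a_0$, run through the finitely many rooted
triangulations of that size and through all their labellings. Return the number
that satisfy the conditions.
\item Otherwise set a running total to zero. Run through all admissible $\pi$.
For each, run through all bit strings of the length (\ref{eq:siglength}), and
keep those that encode an admissible signature $\sigma$ for $P_\pi$.
\item For each pair $(\pi,\sigma)$, evaluate the first factor in (\ref{eq:rec})
recursively and keep only its residue. Then evaluate the second factor in the
same memory. Add their product, divided by $\ell(\sigma)$, to the total.
\item Return the total.
\end{enumerate}

Nothing is retained from one pair $(\pi,\sigma)$ to the next except the running
total.

\subsection{Generalisations to other meander problems\label{sec:gen}}

Only the initial problem has to change. In every case it has fixed label sets
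and tests, and its size is $O(n)$.

\subsubsection{Multi-component systems of closed meanders}

Drop (M3) and orient the roads, as is usual for loop models \cite{BKW}. Each
crossing is labelled as northbound or southbound, and the two ends of an arc
must have opposite labels. An arc is traversed anticlockwise when its outside is
on the right. By lemma~\ref{lem:river} this can be read locally from the arrows.
A counting condition therefore gives the number $D_h$ of oriented systems with
$n+h$ anticlockwise arcs and $n-h$ clockwise arcs.

Each arc turns through half a revolution, and each road through a full one.
Hence a road contributes $+1$ or $-1$ to $h$, according to its orientation, and
\[
\sum_{h}D_h\,y^h=\sum_{k=1}^nM_n^{(k)}(y+y^{-1})^k .
\]
Expanding $y^h+y^{-h}$ as a Chebyshev polynomial in $y+y^{-1}$ gives, for
$k\ge1$,
\begin{equation}\label{eq:cheb}
M_n^{(k)}=\sum_{0\le i\le (n-k)/2}(-1)^i\,\frac{k+2i}{k+i}\binom{k+i}{i}D_{k+2i}.
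\end{equation}
Modulo any of our primes, this sum can be evaluated term by term with
$O(\log n)$ additional bits.

\subsubsection{Open meanders}

For odd orders we use $m_{2n-1}=M_n$. An open meander of order $2n$ has both
ends above the river. Joining them gives a closed meander of order $n$ with one
marked arc on the boundary of the unbounded upper face. Cutting the marked arc
reverses this. So we add to (M1)--(M3) a bit on the arrows of (M2). It must
occur exactly once, on an arrow whose head is the upper end of the root edge.

\subsubsection{Semi-meanders}

Open the half-line out into a full line, and join the two copies of each
crossing by an arc below it. This identifies systems of semi-meanders of order
$n$ with systems of closed meanders of order $n$ whose lower arcs are all nested
\cite{FGG}. The number of roads is preserved, and the winding becomes the number
of upper arcs passing over the middle river segment.

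Whether a face is upper or lower is determined by the types of its triangles,
and we record this in a bit. The lower arcs are all nested exactly when the
lower tree of arrows in (M2) is a path starting from its root. We impose this by
a vertex condition. One lower face, the \emph{innermost}, is the head of no
arrow, and every other lower face is the head of exactly one.

The innermost face borders only the middle river segment. Call the upper face
across that segment the \emph{start}. Mark some faces and arrows, subject to
these rules:
\begin{itemize}
\item the start is marked;
\item an arrow is marked if and only if its tail is marked;
\item the head of a marked arrow is marked;
\item each marked face other than the start is the head of exactly one marked
arrow, and all other faces are heads of none.
\end{itemize}
In a finite tree these rules force the marks to form the path from the start to
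the root. So the number of marked arrows is the winding, and it can be
prescribed. With (M3) we obtain $\overline M_n$ and $\overline M_n(w)$. With
oriented roads and (\ref{eq:cheb}) we obtain $\overline M_n^{(k)}(w)$.

\subsection{Computational complexity\label{sec:complex}}

By (\ref{eq:shrink}), a call at depth $j$ has rank $j$ and size
$a_j\le(4/5)^j\nu$. The depth is therefore $O(\log\nu)$. Each active call stores
its current $\pi$ and $\sigma$, a bit saying which factor is being evaluated,
and $O(1)$ residues. The list $\pi$ takes $O(\log^2\nu)$ bits. By
(\ref{eq:siglength}), the whole record at depth $j$ takes
\[
O\big((j+1)\sqrt{a_j}+\log^3\nu\big)
\]
bits.

The conditions of a subproblem are not stored. They are determined by the
original problem and the records on the stack, through the rules of
lemma~\ref{lem:mark} and (F1)--(F6). A single label has $O(\log^2\nu)$ bits. To
apply a test to a view, we pass through the levels of the stack. At each level
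we compare $O(1)$ labels with entries of $\pi$ or with the labels recorded in
$\sigma$ at a given position. The latter are recovered by scanning $\sigma$ and
adding up the increments. This takes $O(\log^3\nu)$ bits of scratch memory, and
so does checking that $\pi$ and $\sigma$ are admissible. The direct enumeration
in step 1 holds a bounded number of labels.

The total memory is thus
\begin{equation}\label{eq:total}
O\Big(\sqrt\nu\,\sum_{j\ge0}(j+1)(4/5)^{j/2}+\log^4\nu\Big)=O(\sqrt\nu).
\end{equation}
The labels accumulated from earlier cuts make each step of a cycle more
expensive by a factor $j+1$. The geometric decrease in the length of the cycles
outweighs this.

The algorithm halts, so it never repeats a configuration. By (\ref{eq:total}) it
takes $2^{O(\sqrt\nu)}$ steps. These are worst-case bounds, and they use no
assumption about typical meanders.

\subsection{Further particulars\label{sec:further}}

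It remains to pass from residues to the integer itself. The number of rooted
planar maps grows exponentially with the number of edges \cite{Tutte}, and the
original label sets are fixed. Hence $N(P)\le c^{\nu}$ for some constant $c$. By
Chebyshev's estimates, the product of the primes between $\nu$ and $c'\nu$
exceeds $c^\nu$ if the constant $c'$ is large enough.

We use the theorem of Chiu, Davida and Litow \cite{CDL} (see also \cite{HAB}).
It states that a non-negative integer, given by its residues modulo a list of
distinct primes of logarithmic length whose product exceeds it, can be converted
to binary in deterministic logarithmic space. Whenever the conversion asks for a
residue, we compute it afresh. The digits of $N(P)$ are then produced with
$O(\sqrt\nu)$ bits of working memory, and so in time $2^{O(\sqrt\nu)}$. This
proves theorem~\ref{thm:general}. The meandric numbers are at most $16^n$ times
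a polynomial in $n$, so the same conversion applies to the residues given by
(\ref{eq:cheb}). With section~\ref{sec:gen}, this proves
theorem~\ref{thm:main}.

Since all terms of (\ref{eq:rec}) are non-negative, the recursion can also be
used to generate meanders.

\begin{theorem}
A closed meander, open meander or semi-meander of order $n$ can be drawn from
the exactly uniform distribution in expected time $2^{O(\sqrt n)}$ and
polynomial memory.
\end{theorem}

\begin{proof}
Each family is in bijection with the solutions of one problem $P$. Evaluate
(\ref{eq:rec}) with exact integers in place of residues, collecting the terms
with the same $\ell$ before dividing. The integers have polynomially many bits,
so the memory is polynomial and the time is still $2^{O(\sqrt n)}$.

Choose $(\pi,\sigma)$ with probability equal to its term in (\ref{eq:rec})
divided by $N(P)$. This can be done by drawing one uniform integer, after
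clearing denominators, and making a second pass through the sum. Sample the two
subproblems independently and recursively, glue the results, and erase the new
labels. Problems of size at most $a_0$ are sampled by direct enumeration.

By induction, a solution whose cycle has length $\ell$ arises from each of its
$\ell$ pointings with probability $1/(\ell N(P))$. So the distribution is
uniform. The sampling recursion is a binary tree of depth $O(\log n)$, and hence
makes only polynomially many counts.
\end{proof}

We have not tried to optimise the constants, and they are very large. The
algorithm has not been implemented. As it stands it would not compete with the
transfer matrix method at the orders tabulated so far.

\section{Conclusion\label{sec:conc}}

We have shown that the numbers of closed meanders, open meanders and
semi-meanders, and of multi-component systems of closed meanders and
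semi-meanders, can be computed exactly with $O(\sqrt n)$ bits of working memory
and in time $2^{O(\sqrt n)}$. The transfer matrix method needs about $2.5^n$ of
both. Direct enumeration needs about $12.26^n$ time and at least linear memory.
The new algorithm is thus asymptotically faster than the first and more
economical in memory than the second. Since only planarity and local rules are
used, the same bounds apply to every family covered by
theorem~\ref{thm:general}. It remains open whether the meandric numbers can be
computed in time $2^{o(\sqrt n)}$. Any reduction of the memory to $o(\sqrt n)$
bits would achieve this.

\end{document}
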